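\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Hs}{\mathcal{H}^{d-1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\intd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Variation of maximal characteristic functions via solid angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Weigt's bound \(\var_\Omega\M1_E\leq C_d\var_\Omega1_E\),
where \(\M\) is the uncentered or the dyadic maximal operator of an arbitrary open set
\(\Omega\subset\R^d\), \(d\geq1\).
An estimate for solid angles replaces the covering arguments and the decomposition into scales.
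It yields the optimal estimate for the level sets directly,
and shows that for the uncentered operator the best constant is \(2^d\) up to a polynomial factor.
\end{abstract}

\begingroup
\renewcommand\thefootnote{}\footnotetext{%
2020 \textit{Mathematics Subject Classification.} 42B25, 26B30.\\
\textit{Key words and phrases.} Maximal function, perimeter, solid angle, trace inequality.}%
\endgroup

\section*{Introduction}

For an open set \(\Omega\subset\R^d\) and a measurable set \(E\subset\R^d\),
consider the local maximal function
\[
\M1_E(x)=\sup_{x\in X\subset\Omega}\frac{|E\cap X|}{|X|},\qquad x\in\Omega,
\]
where \(|\cdot|\) is Lebesgue measure.
It is called \emph{uncentered} if \(X\) runs through the open balls,
and \emph{dyadic} if \(X\) runs through the cubes \(2^n(k+[0,1)^d)\)
with \(n\in\mathbb Z\) and \(k\in\mathbb Z^d\).
The choice \(\Omega=\R^d\) gives the usual global operators.

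Kinnunen \cite{Ki} showed that the Hardy--Littlewood maximal operator is bounded on
\(W^{1,p}(\R^d)\) for \(p>1\), and Haj\l asz and Onninen \cite{HO} asked whether the gradient
estimate survives at \(p=1\).
On the line it does, by work of Tanaka \cite{Ta} and Aldaz and P\'erez L\'azaro \cite{AP}
in the uncentered case and of Kurka \cite{Ku} in the centered case.
In all dimensions, Weigt \cite{W1} proved
\[
\var_\Omega\M1_E\leq C_d\var_\Omega1_E
\]
for the two operators above.
He later treated general functions of bounded variation for the dyadic operator \cite{W2}
and for the uncentered operator over cubes \cite{W3}.
For recent work on centered operators, which we do not consider, see the preprints \cite{CW,Lo,OA}.

A level set \(\{\M1_E>\lambda\}\) of the uncentered maximal function is a union of balls,
and the difficulty in estimating its perimeter is that balls of very different sizes overlap.
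In \cite[Proposition~4.3]{W1} this is overcome by a stopping argument in auxiliary John domains,
a Vitali selection at each scale, a decomposition into Lipschitz graphs and a summation over scales.
The summation loses a factor \(1-\log\lambda\), which a second multiscale argument removes.
A shorter way to remove it appears in \cite{W4}, by means of a covering theorem whose proof again
rests on \cite[Proposition~4.3]{W1}.

Here all of these steps are replaced by one observation.
Take a finite union of balls and a point \(y\), and look at the part of the boundary of the union
that belongs to balls containing \(y\).
Each ray from \(y\) meets this part at most once, so it subtends at most the full solid angle.
On the other hand, the density of the solid angle is exactly the kernel needed to compare a boundary
value of a function with its mean over a ball.
By Fubini's theorem, overlapping balls therefore satisfy the same two estimates,
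\eqref{eq_trace} and \eqref{eq_overlap} below, as disjoint cubes do.
The theorem follows from these estimates and textbook facts about sets of finite perimeter.

The outer frame of the proof is taken from \cite{W1}:
we work with level sets, approximate them by the union of \(E\) with finitely many balls or cubes,
and obtain the power of \(\lambda\) from the relative isoperimetric inequality.
No result of \cite{W1} is assumed.
Solid angles were used by Jog \cite[Section~3]{Jo} to bound the surface area of a union of congruent
balls with a common point. Lemma~\ref{lem_angle} and \eqref{eq_lower} are his argument, run with arbitrary radii.
Inequality \eqref{eq_potential} is the classical potential estimate \cite[Lemma~7.16]{GT},
with the length of a chord retained in place of the diameter.
What seems to be new is their combination into a trace inequality on arbitrary finite unions of balls,
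Proposition~\ref{pro_balls}, and its application to maximal functions.

\section{Preliminaries and main result}\label{sec_main}

The variation of \(f\in L^1_{\mathrm{loc}}(\Omega)\) is
\[
\var_\Omega f=\sup\Bigl\{\int_\Omega f\dv\varphi:\varphi\in C^1_{\mathrm c}(\Omega;\R^d),\ |\varphi|\leq1\Bigr\}.
\]
We call such \(\varphi\) test fields.
As a supremum of continuous functionals, \(\var_\Omega\) is lower semicontinuous on
\(L^1_{\mathrm{loc}}(\Omega)\).
If \(E\) has locally finite perimeter in \(\Omega\), then
\[
\var_\Omega1_E=\Hs(\partial_*E\cap\Omega),
\]
where \(\Hs\) is Hausdorff measure and \(\partial_*E\) consists of the points at which \(E\) has
neither density \(0\) nor density \(1\); see \cite[Chapter~5]{EG}.
Our goal is the following statement, which comprises Theorems~1.2 and~1.3 of \cite{W1}.

\begin{theo}\label{theo_main}
Suppose that \(d\geq1\), that \(\Omega\subset\R^d\) is open and that \(E\subset\R^d\) has locally finite perimeter.
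For both the dyadic and the uncentered maximal operator of \(\Omega\),
\[
\var_\Omega\M1_E\leq C_d\,\Hs(\partial_*E\cap\Omega)
\]
with a constant \(C_d\) that depends only on \(d\).
\end{theo}

It is a consequence of an estimate for the level sets.

\begin{pro}\label{pro_level}
Under the same assumptions, for all \(0<\lambda<1\),
\[
\var_\Omega1_{\{\M1_E>\lambda\}}\leq c_d\,\lambda^{-\frac{d-1}d}\,\Hs(\partial_*E\cap\Omega)
\]
with a constant \(c_d\) that depends only on \(d\).
\end{pro}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
Since \(0\leq\M1_E\leq1\), Fubini's theorem gives for every test field \(\varphi\)
\[
\int_\Omega\M1_E\dv\varphi
=\int_0^1\Bigl(\int_{\{\M1_E>\lambda\}}\dv\varphi\Bigr)\intd\lambda
\leq c_d\,\Hs(\partial_*E\cap\Omega)\int_0^1\lambda^{-\frac{d-1}d}\intd\lambda,
\]
and the last integral equals \(d\).
\end{proof}

Proposition~\ref{pro_level} is proved in Sections~\ref{sec_both}--\ref{sec_uncentered}.
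Section~\ref{sec_optimal} concerns sharpness and is not needed for the proof.
We write \(f_X=|X|^{-1}\int_Xf\), and \(\sigma_d\) for the volume of the unit ball,
so that the unit sphere \(S^{d-1}\) has measure \(d\sigma_d\).
We use three standard facts.

\begin{lem}[{Smooth approximation, \cite[Theorem~5.3]{EG}}]\label{lem_smooth}
If \(V\subset\R^d\) is open and \(f\in L^1(V)\) has finite variation,
then there are \(f_k\in C^\infty(V)\) with \(f_k\to f\) in \(L^1(V)\) and \(\int_V|\nabla f_k|\to\var_Vf\).
\end{lem}

\begin{lem}[{Gauss--Green inequality, \cite[Proposition~3.62]{AFP}}]\label{lem_gauss}
If \(U\subset\R^d\) is open and bounded with \(\Hs(\partial U)<\infty\), then
\(\int_U\dv\psi\leq\int_{\partial U}|\psi|\intd\Hs\) for all \(\psi\in C^1_{\mathrm c}(\R^d;\R^d)\).
\end{lem}

\begin{lem}[{Relative isoperimetric inequality, \cite[Theorem~5.11]{EG}, \cite[Section~3.4]{AFP}}]\label{lem_iso}
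If \(X\) is an open ball or cube, \(E\) has locally finite perimeter and \(a=|E\cap X|/|X|\in(0,1)\), then
\[
\min\{a,1-a\}^{\frac{d-1}d}\,\Hs(\partial X)\leq I_d\,\Hs(\partial_*E\cap X),
\]
where \(I_d\) depends only on \(d\) and on whether \(X\) is a ball or a cube.
\end{lem}

For \(d=1\) the last lemma holds with \(I_1=2\) and just says that \(\partial_*E\) meets \(X\).

\section{A tool for both maximal operators}\label{sec_both}

Let \(\X\) be a finite family of open balls, or of open cubes, contained in \(\Omega\),
and let \(U\) be its union.
Number the members of \(\X\), and assign each point of \(\partial U\cap\Omega\) to the first member
on whose boundary it lies.
This partitions \(\partial U\cap\Omega\) into disjoint Borel sets
\[
\Gamma_X\subset\partial X\setminus U,\qquad X\in\X.
\]
For \(A\geq1\) we call \(\X\) \emph{\(A\)-admissible} if
\begin{equation}\label{eq_trace}
\sum_{X\in\X}\int_{\Gamma_X}|f-f_X|\intd\Hs\leq A\int_U|\nabla f|
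\end{equation}
for every \(f\) that is integrable on \(U\) and \(C^1\) in a neighborhood of \(\overline U\cap\Omega\), and
\begin{equation}\label{eq_overlap}
\sum_{X\in\X}\frac{\Hs(\Gamma_X)}{\Hs(\partial X)}\,1_X(y)\leq A\qquad\text{for every }y\in\R^d.
\end{equation}
Neither condition involves \(E\) or \(\lambda\).

\begin{lem}\label{lem_reduction}
In the setting of Proposition~\ref{pro_level}, let \(\X_1,\X_2,\ldots\) be \(A\)-admissible families
whose members \(X\) satisfy \(|E\cap X|>\lambda|X|\),
and whose unions \(U_n\) increase to \(\{\M1_E>\lambda\}\) up to a null set. Then
\[
\var_\Omega1_{\{\M1_E>\lambda\}}\leq A\bigl(1+I_d\lambda^{-\frac{d-1}d}\bigr)\Hs(\partial_*E\cap\Omega).
\]
\end{lem}

\begin{proof}
By the Lebesgue density theorem \(\M1_E=1\) almost everywhere in \(E\cap\Omega\).
Hence \(1_{E\cup U_n}\to1_{\{\M1_E>\lambda\}}\) in \(L^1_{\mathrm{loc}}(\Omega)\),
and by lower semicontinuity it is enough to prove the bound for \(\var_\Omega1_{E\cup U}\),
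where \(U=U_n\) and \(\X=\X_n\) are fixed.

Take a test field \(\varphi\), and let \(V\) be the intersection of \(\Omega\) with an open ball that
contains \(\overline U\) and the support of \(\varphi\).
For \(f\in C^\infty(V)\cap L^1(V)\), integration by parts, Lemma~\ref{lem_gauss} and \eqref{eq_trace} give
\begin{align*}
\int_V\bigl(f+(1-f)1_U\bigr)\dv\varphi
&=-\int_{V\setminus U}\nabla f\cdot\varphi+\int_U\dv\bigl((1-f)\varphi\bigr)\\
&\leq\int_{V\setminus U}|\nabla f|+\sum_{X\in\X}\int_{\Gamma_X}|1-f|\intd\Hs\\
&\leq A\int_V|\nabla f|+\sum_{X\in\X}|1-f_X|\,\Hs(\Gamma_X).
\end{align*}
Let \(f\) tend to \(1_E\) as in Lemma~\ref{lem_smooth}. With \(a_X=|E\cap X|/|X|\) we arrive at
\begin{equation}\label{eq_limit}
\int_{E\cup U}\dv\varphi\leq A\,\Hs(\partial_*E\cap\Omega)+\sum_{X\in\X}(1-a_X)\,\Hs(\Gamma_X).
\end{equation}
The terms with \(a_X=1\) vanish. For \(\lambda<a<1\) we have
\[
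1-a\leq(1-a)^{\frac{d-1}d}\leq\lambda^{-\frac{d-1}d}\min\{a,1-a\}^{\frac{d-1}d},
\]
because \(\lambda(1-a)\leq\min\{a,1-a\}\).
So by Lemma~\ref{lem_iso} the sum in \eqref{eq_limit} is at most
\[
I_d\lambda^{-\frac{d-1}d}\sum_{X\in\X}\frac{\Hs(\Gamma_X)}{\Hs(\partial X)}\,\Hs(\partial_*E\cap X)
\leq AI_d\lambda^{-\frac{d-1}d}\,\Hs(\partial_*E\cap\Omega).
\]
The last step is \eqref{eq_overlap}, integrated over \(y\in\partial_*E\cap\Omega\).
\end{proof}

\section{The dyadic maximal function}\label{sec_dyadic}

\begin{pro}\label{pro_cubes}
Every finite family of disjoint open cubes in \(\Omega\) is \(2d^{3/2}\)-admissible.
\end{pro}

\begin{proof}
By disjointness, the sum in \eqref{eq_overlap} is at most \(1\),
and \eqref{eq_trace} reduces to the usual trace inequality for a single cube \(Q\),
\[
\int_{\partial Q\cap\Omega}|f-f_Q|\intd\Hs\leq2d^{3/2}\int_Q|\nabla f|.
\]
To verify it we may assume \(Q=(0,1)^d\). Consider the face \(F=\{0\}\times(0,1)^{d-1}\).
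Moving from \(x\in F\cap\Omega\) to \(z\in Q\) one coordinate at a time, we get
\[
|f(x)-f(z)|\leq\sum_{i=1}^d\int_0^1|\partial_if(z_1,\ldots,z_{i-1},t,x_{i+1},\ldots,x_d)|\intd t.
\]
Integration in \(x\) and \(z\) yields
\(\int_{F\cap\Omega}|f-f_Q|\intd\Hs\leq\sum_i\int_Q|\partial_if|\leq\sqrt d\int_Q|\nabla f|\).
The same holds for each of the \(2d\) faces.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro_level} for the dyadic operator]
The set \(\{\M1_E>\lambda\}\) is the union of the countably many dyadic cubes \(Q\subset\Omega\)
with \(|E\cap Q|>\lambda|Q|\).
Enumerate them, and let \(\X_n\) consist of the interiors of the maximal cubes among the first \(n\).
These are disjoint, so Proposition~\ref{pro_cubes} and Lemma~\ref{lem_reduction} give the claim
with \(c_d=2d^{3/2}(1+I_d)\).
\end{proof}

\section{The uncentered maximal function}\label{sec_uncentered}

For balls no disjointness is needed.

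\begin{pro}\label{pro_balls}
Every finite family \(\B\) of open balls in \(\Omega\) is \(2^d\)-admissible.
\end{pro}

Let \(B\) be an open ball of radius \(r\), let \(x\in\partial B\) and \(y\in B\),
and let \(\alpha\in[0,\pi/2)\) be the angle between \(y-x\) and the inner normal of \(B\) at \(x\).
The chord of \(B\) from \(x\) through \(y\) has length \(2r\cos\alpha\). Put
\[
K_B(x,y)=\frac{\cos\alpha}{d\sigma_d\,|x-y|^{d-1}}.
\]
This is the density of the normalized solid angle seen from \(y\).
Indeed, \(\pi_y(x)=(x-y)/|x-y|\) maps \(\partial B\) bijectively onto \(S^{d-1}\).
Its differential is \(|x-y|^{-1}\) times the orthogonal projection onto \((x-y)^\perp\),
so its Jacobian along \(\partial B\) is \(|x-y|^{1-d}\cos\alpha\).
Thus for Borel sets \(\Gamma\subset\partial B\),
\begin{equation}\label{eq_solid}
\int_\Gamma K_B(x,y)\intd\Hs(x)=\frac{\Hs(\pi_y(\Gamma))}{\Hs(S^{d-1})}.
\end{equation}
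This includes \(d=1\), where \(\alpha=0\), \(K_B=\frac12\) and \(\mathcal H^0\) is counting measure.

\begin{lem}\label{lem_angle}
For \(\B\) as in Proposition~\ref{pro_balls} and every \(y\in\R^d\),
\[
\sum_{B\in\B,\ B\ni y}\ \int_{\Gamma_B}K_B(x,y)\intd\Hs(x)\leq1.
\]
\end{lem}

\begin{proof}
By \eqref{eq_solid} we only have to show that the sets \(\pi_y(\Gamma_B)\) with \(B\ni y\) are disjoint.
Suppose that \(B\neq B'\) both contain \(y\), and that \(x\in\Gamma_B\) and \(x'\in\Gamma_{B'}\)
lie on the same ray from \(y\).
Since \(\Gamma_B\) and \(\Gamma_{B'}\) are disjoint, we may assume \(|x-y|<|x'-y|\).
Then \(x\) lies strictly between \(y\in B'\) and \(x'\in\partial B'\), so \(x\in B'\).
But \(\Gamma_B\) does not meet any ball of \(\B\).
\end{proof}

\begin{lem}\label{lem_kernel}
Let \(B\) be an open ball and \(x\in\partial B\). For every \(y\in B\),
\begin{equation}\label{eq_lower}
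\frac1{\Hs(\partial B)}\leq2^{d-1}K_B(x,y),
\end{equation}
and for every \(f\in C^1(B)\cap L^1(B)\) that is continuous on \(B\cup\{x\}\),
\begin{equation}\label{eq_potential}
|f(x)-f_B|\leq2^d\int_BK_B(x,y)\,|\nabla f(y)|\intd y.
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{eq_lower} says that \(|x-y|^{d-1}\leq(2r)^{d-1}\cos\alpha\).
For \(d\geq2\) this follows from \(|x-y|\leq2r\cos\alpha\), and for \(d=1\) both sides equal \(1\).

For \eqref{eq_potential} we use polar coordinates around \(x\).
Let \(S^+\subset S^{d-1}\) be the set of directions that point from \(x\) into \(B\),
and let \(\ell(\theta)=2r\cos\alpha\) be the length of the chord in direction \(\theta\in S^+\). Then
\begin{align*}
\int_B|f(z)-f(x)|\intd z
&=\int_{S^+}\int_0^{\ell(\theta)}|f(x+s\theta)-f(x)|\,s^{d-1}\intd s\intd\Hs(\theta)\\
&\leq\int_{S^+}\frac{\ell(\theta)^d}d\int_0^{\ell(\theta)}|\nabla f(x+t\theta)|\intd t\intd\Hs(\theta)\\
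&=\frac{(2r)^d}d\int_B\frac{\cos^d\alpha}{|x-y|^{d-1}}\,|\nabla f(y)|\intd y.
\end{align*}
Divide by \(|B|=\sigma_dr^d\) and use \(\cos^d\alpha\leq\cos\alpha\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro_balls}]
Integrate \eqref{eq_lower} over \(x\in\Gamma_B\) and sum over the balls \(B\ni y\).
By Lemma~\ref{lem_angle} this gives \eqref{eq_overlap} with the constant \(2^{d-1}\).
By \eqref{eq_potential}, Fubini's theorem and the same lemma,
\begin{align*}
\sum_{B\in\B}\int_{\Gamma_B}|f-f_B|\intd\Hs
&\leq2^d\int_U|\nabla f(y)|\sum_{B\in\B,\ B\ni y}\ \int_{\Gamma_B}K_B(x,y)\intd\Hs(x)\intd y\\
&\leq2^d\int_U|\nabla f|,
\end{align*}
which is \eqref{eq_trace}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro_level} for the uncentered operator]
The set \(\{\M1_E>\lambda\}\) is the union of the open balls \(B\subset\Omega\) with \(|E\cap B|>\lambda|B|\),
and hence of countably many of them. Let \(\X_n\) consist of the first \(n\).
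Proposition~\ref{pro_balls} and Lemma~\ref{lem_reduction} give
\begin{equation}\label{eq_explicit}
\var_\Omega1_{\{\M1_E>\lambda\}}\leq2^d\bigl(1+I_d\lambda^{-\frac{d-1}d}\bigr)\Hs(\partial_*E\cap\Omega),
\end{equation}
so we can take \(c_d=2^d(1+I_d)\).
\end{proof}

The proof of Theorem~\ref{theo_main} is now complete.

\section{The optimal rates in \texorpdfstring{\(\lambda\) and \(d\)}{lambda and d}}\label{sec_optimal}

From here on \(\M\) is the uncentered operator.
The optimality of the exponent in the next statement was noted in \cite[Remark~5.2]{W1},
with the same example.

\begin{pro}\label{pro_optimal}
The exponent \(\frac{d-1}d\) in Proposition~\ref{pro_level} cannot be lowered.
The best constant \(C_d\) in Theorem~\ref{theo_main} satisfies
\[
2^d-1\leq C_d\leq2^d(1+2d^2).
\]
\end{pro}

\begin{proof}
Let \(\Omega=\R^d\) and \(E=B(0,1)\).
The set \(\{\M1_E>\lambda\}\) is a union of balls that meet \(E\) and have radius less than
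\(\lambda^{-1/d}\), so it is bounded.
It contains every ball of radius less than \(\lambda^{-1/d}\) that contains \(E\),
and therefore it contains \(B(0,2\lambda^{-1/d}-1)\).
Since balls minimize perimeter for given volume,
\[
\frac{\var_{\R^d}1_{\{\M1_E>\lambda\}}}{\var_{\R^d}1_E}\geq(2\lambda^{-1/d}-1)^{d-1}\geq\lambda^{-\frac{d-1}d}.
\]
This proves the first claim.
The coarea formula \(\var_\Omega f=\int_\R\var_\Omega1_{\{f>\lambda\}}\intd\lambda\),
see \cite[Theorem~3.40]{AFP}, and the substitution \(\lambda=s^d\) give
\(C_d\geq\int_0^1d\,(2-s)^{d-1}\intd s=2^d-1\).

For the upper bound we use that half balls are extremal in the relative isoperimetric inequality
for the unit ball \(B\), see \cite{BS} and \cite[Section~5.2.1]{Ma}.
That is, for \(d\geq2\) and \(a=|E\cap B|/|B|\),
\[
\Hs(\partial_*E\cap B)\geq\sigma_{d-1}\bigl(2\min\{a,1-a\}\bigr)^{\frac{d-1}d}.
\]
As \(\sigma_d\leq2\sigma_{d-1}\), Lemma~\ref{lem_iso} holds for balls with \(I_d=2d\), as it does for \(d=1\).
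Now integrate \eqref{eq_explicit} over \(0<\lambda<1\).
\end{proof}

\begin{rem}
In \cite[Proposition~5.1]{W1} the level set estimate is stated with
\(\Hs(\partial_*E\cap\{\M1_E>\lambda\})\) on the right.
This equals \(\Hs(\partial_*E\cap\Omega)\), for the following reason taken from \cite[Lemma~2.4]{W1}.
At \(\Hs\)-almost every \(x\in\partial_*E\cap\Omega\), the sets \((E-x)/t\) converge in
\(L^1_{\mathrm{loc}}\) as \(t\to0\) to a half space \(H\) with \(0\in\partial H\);
see \cite[Lemma~5.5 and Theorem~5.13]{EG}.
Choose a ball \(B\ni0\) with \(|H\cap B|>\lambda|B|\).
For small \(t\) the ball \(x+tB\) lies in \(\Omega\) and shows that \(\M1_E(x)>\lambda\).
Hence Proposition~\ref{pro_level} recovers that result as well.
\end{rem}

\end{document}
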